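\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Lie}{\mathbb{L}}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\Rad}{\mathsf{R}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[Connected sums and inflexible manifolds]
{Rational connected sum decompositions and inflexible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kneser--Milnor theorem is proved for the rational homotopy types of simply-connected
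Poincar\'e duality complexes of any dimension. Each is uniquely a connected sum of primes and
of one further summand that is determined by a bilinear form. In particular, connected summands
can always be cancelled. The methods also settle a question of Crowley and L\"oh on self-maps of
closed simply-connected manifolds: a connected sum is flexible if and only if both summands are,
and a product is flexible if and only if one of its factors is.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the topology of manifolds is to decide how far a connected sum determines its
summands. For closed oriented $3$-manifolds, Kneser and Milnor~\cite{Kn,Mi} proved that a
decomposition into primes exists and is unique. In higher dimensions uniqueness fails, and so does
the weaker statement that $M\cs P\simeq N\cs P$ implies $M\simeq N$. This happens even for
simply-connected manifolds; see~\cite{B+} for a systematic account. One may ask what remains of
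these failures after rationalization. There are positive results for related objects, such as
Poincar\'e duality algebras~\cite{SS}, wedges of $p$-local co-$H$-spaces~\cite{W1}, and wedges and
products of rational spaces with positive weights~\cite{DR}. They give no control over the
attaching map of the top cell, and the hypothesis of positive weights excludes the manifolds that
have few self-maps.

Such manifolds lead to a second problem. A closed oriented manifold is \emph{flexible} if it has a
self-map of degree other than $-1$, $0$ and $1$, and is \emph{inflexible} otherwise. Simply-connected
inflexible manifolds arise from algebras found by Arkowitz and Lupton~\cite{AL}, and many are now
known~\cite{Am,CV,CL}. Crowley and L\"oh~\cite{CL} raised the question of whether connected sums and
products of simply-connected inflexible manifolds are inflexible, and proved this in special cases.
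For a connected sum of $n$-manifolds they require one summand $M$ to have an inflexible minimal model
and to satisfy $\pi_{n-1}(M)\otimes\Q=0$, and they require the rational maps from the other summands
to $M$ to have only finitely many degrees. The general case presents two difficulties. A self-map
need not respect the summands or factors, and a rational self-map need not come from a genuine one.

We approach both problems through the attaching map of the top cell. In Section~\ref{sec:top},
Poincar\'e duality is used to turn a Whitehead product into a derivation of the Lie model of the
punctured manifold. Depending on an intersection number, such a derivation either splits a sphere off
the punctured manifold or allows the Whitehead product to be removed from the attaching map. In
Section~\ref{sec:free} we show that distinct wedge summands interact only through Whitehead products.

Together these give Theorem~\ref{thm:KM}. Every simply-connected rational Poincar\'e duality complex
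is a connected sum $Q\cs P_1\cs\cdots\cs P_r$, where $Q$ is determined by the intersection form on
spherical homology classes and the primes $P_i$ are unique up to order. No assumption is made on
dimension, formality or weights. Cancellation follows in Corollary~\ref{cor:cancel}. The last two
sections concern genuine maps. In Theorem~\ref{thm:flex} flexibility is characterized by a grading on
the rational model, so it is a rational homotopy invariant. Theorems~\ref{thm:sum}
and~\ref{thm:product} then answer the question of Crowley and L\"oh for both operations. For connected
sums the answer is stronger than what was asked: one inflexible summand is enough.

\section{Whitehead products and the attaching map of the top cell}
\label{sec:top}

In this section we pass to Lie models and prove the two technical results on which the paper rests.
Our references for rational homotopy theory are~\cite{FHT,Q}. Vector spaces and homology are
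over~$\Q$, and manifolds are closed, oriented and simply-connected.

A \emph{minimal Lie algebra} will mean a differential graded Lie algebra $L=(\Lie(V),d)$ that is free
on a finite-dimensional space $V$ in positive degrees and satisfies $dL\subseteq[L,L]$. Identify $V$
with $L/[L,L]$. The image of $x\in L$ in $V$ is its \emph{linear part} $\bar x$, and a bar is used in
the same way for morphisms and derivations. A morphism of minimal Lie algebras is an isomorphism if
and only if its linear part is. Let $\Sph(L)\subseteq V$ be the space of linear parts of cycles. If
$L$ models $X$ then, up to a shift in degree, $H(L)=\pi_*(X)\otimes\Q$ with the Whitehead product,
$V=\widetilde H_*(X)$, and $\Sph(L)$ is the image of the Hurewicz map. The free product $L*L'$ models
the wedge. We call $(\Lie(x),0)$ a \emph{sphere}, and write $\sim$ between homologous cycles.

Fix $n\geq4$ and put $m=n-2$. In lower dimensions there are only spheres to consider. A
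\emph{rational Poincar\'e complex} is a simply-connected rational space $M$ whose cohomology satisfies
Poincar\'e duality in dimension $n$, together with a generator of $H_n(M)$. We write $M\simeq N$ if
there is a homotopy equivalence of degree one. Since $H_{n-1}(M)=0$, the minimal model of $M$ is
obtained from a minimal Lie algebra $L$ generated in degrees less than $m$ by adjoining one generator
$e$ of degree $m+1$, which represents the orientation. Put $\omega=de$. Its quadratic part
$\omega^{[2]}\in V\otimes V$ is dual to the cup product into $H^n(M)$, so Poincar\'e duality says
exactly that this tensor is nondegenerate.

\begin{definition}
A \emph{Poincar\'e pair} $(L,\omega)$ is a minimal Lie algebra $L$ together with a cycle $\omega$ of
degree $m$ whose quadratic part is nondegenerate. A \emph{morphism of degree $\lambda$} from
$(L,\omega)$ to $(L',\omega')$ is a morphism $\varphi\colon L\to L'$ such that
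$\varphi(\omega)\sim\lambda\omega'$. Two pairs are \emph{equivalent} if there is an isomorphism of
degree one between them.
\end{definition}

Every Poincar\'e pair comes from a rational Poincar\'e complex. For degree reasons, a model for a map
of degree $\lambda$ sends $L$ into $L'$ and sends $e$ to $\lambda e'+\xi$ with $\xi\in L'$. So it
restricts to a morphism of degree $\lambda$, and conversely every such morphism extends. Thus
equivalence classes of complexes and of pairs correspond. If $M$ is a manifold then $L$ models $M$ with
a point removed and $\omega$ represents the attaching map of the top cell. The connected sum therefore
corresponds to
\[(L,\omega)\cs(L',\omega')=(L*L',\omega+\omega'),\]
and we take this as its definition for rational Poincar\'e complexes. The unit is $S^n$, for which
$L=0$.

Choose a homogeneous basis $\{v_i\}$ of $V$ and write $\omega^{[2]}=\sum c_{ij}v_i\otimes v_j$. Define
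a nondegenerate bilinear form on $V$ by
\[\sum_{i,j}c_{ij}\langle u,v_j\rangle v_i=u.\]
It pairs degree $k$ with degree $m-k$, and $\langle u,v\rangle=\pm\langle v,u\rangle$ with a sign
depending only on the degrees. Up to such signs it is the intersection form of $M$. Let
\[\Rad(L)=\Sph(L)\cap\Sph(L)^{\perp}.\]
When $L$ is understood we write $\Rad\subseteq\Sph\subseteq\Rad^\perp$.

An element of $L_{m+1}$ is decomposable, so a boundary of degree $m$ has no quadratic part. Hence an
isomorphism $\varphi$ of degree $\lambda\neq0$ sends $\omega^{[2]}$ to $\lambda\omega'^{[2]}$, and
\begin{equation}
\label{eq:sim}
\langle\bar\varphi u,\bar\varphi v\rangle=\lambda\langle u,v\rangle.
\end{equation}
In particular $\bar\varphi$ respects $\Sph$, $\Rad$ and $\Rad^\perp$.

\begin{proposition}
\label{prop:der}
Let $(L,\omega)$ be a Poincar\'e pair and let $\alpha,\beta\in L$ be cycles with $|\alpha|+|\beta|=m$.
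Then $L$ has a derivation $\theta=\theta_{\alpha,\beta}$ of degree zero such that
\[d\theta=\theta d,\qquad\theta(\omega)=[\alpha,\beta],\qquad
\bar\theta(v)=\langle\bar\alpha,v\rangle\bar\beta.\]
\end{proposition}

\begin{proof}
Let $T=T(V)$ be the enveloping algebra of $L$ and let $I$ be its augmentation ideal. Regard $L$ as a
left $T$-module by the adjoint action. The ideal $I$ is free on $V$ both as a left and as a right
$T$-module, so multiplication is an isomorphism of complexes $I\otimes_TI\to I^2$. The cycle
$\omega\in I^2$ therefore corresponds to a cycle $\Omega\in I\otimes_TI$. Define
\[\Phi\colon\operatorname{Hom}_T(I,L)\longrightarrow I\otimes_TL,\qquad\Phi(f)=(1\otimes f)(\Omega),\]
with the usual Koszul signs. Since $\Omega$ is a cycle, $\Phi$ commutes with the differentials.

We claim that $\Phi$ is bijective. Its source is $\operatorname{Hom}(V,L)$ and its target is
$V\otimes L$. Write $\omega=\sum v_ia_{ij}v_j$, where $a_{ij}\in T$ has constant term $c_{ij}$. Then
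\[\Phi(f)=\sum_{i,j}(-1)^{|f||v_i|}\,v_i\otimes f(a_{ij}v_j).\]
Filter $L$ by bracket length. On the associated graded spaces $\Phi$ is given by the invertible matrix
$((-1)^{|f||v_i|}c_{ij})$. The filtration is finite in each degree, so the claim follows.

Consequently $f=\Phi^{-1}(\alpha\otimes\beta)$ is a $T$-linear chain map of degree zero. Let $\theta$
be its restriction to $L\subseteq I$. It is a derivation, because
\[f(xy-(-1)^{|x||y|}yx)=[x,f(y)]-(-1)^{|x||y|}[y,f(x)]=[x,f(y)]+[f(x),y].\]
The action map $I\otimes_TL\to L$ sends $\Phi(f)$ to $f(\omega)$ and sends $\alpha\otimes\beta$ to
$[\alpha,\beta]$. Thus $\theta(\omega)=[\alpha,\beta]$. Finally, projecting the equation
$\Phi(f)=\alpha\otimes\beta$ to $V\otimes V$ gives
$\sum c_{ij}v_i\otimes\bar\theta(v_j)=\bar\alpha\otimes\bar\beta$, which is the formula
for~$\bar\theta$.
\end{proof}

When $\bar\alpha\in\Rad$ these derivations are nilpotent and can be integrated.

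\begin{proposition}
\label{prop:absorb}
Let $(L,\omega)$ be a Poincar\'e pair. Let $D\subseteq L_m$ be spanned by the brackets $[\alpha,\beta]$
in which $\alpha$ and $\beta$ are cycles and $\bar\alpha\in\Rad$. Then for each $\delta\in D$ there is
an automorphism $g$ of $L$ such that:
\begin{itemize}
\item[(a)] $g(\omega)=\omega+\delta$;
\item[(b)] $\bar g$ is the identity on $\Rad^\perp$ and induces the identity on $V/\Rad^\perp$.
\end{itemize}
\end{proposition}

\begin{proof}
The automorphisms of $L$ form a linear algebraic group over $\Q$, acting faithfully on the
finite-dimensional space $L_{\leq m}$. Let $U$ be the closed subgroup of those that satisfy~(b) and
preserve the affine subspace $\omega+D$. An element of $U$ is unipotent on $V$, and hence on each
quotient of the bracket length filtration. So $U$ is a unipotent group.

Let $[\alpha,\beta]$ be one of the brackets spanning $D$ and put $\theta=\theta_{\alpha,\beta}$. Then
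$\bar\theta$ vanishes on $\Rad^\perp$ and has image in $\Sph\subseteq\Rad^\perp$, so $\theta$ is
nilpotent in each degree. If $[\alpha',\beta']$ is another of the spanning brackets then
\[\theta[\alpha',\beta']=[\theta\alpha',\beta']+[\alpha',\theta\beta'].\]
This lies in $D$, since $\theta\alpha'$ and $\theta\beta'$ are cycles and the former has linear part
zero. Also $\theta(\omega)=[\alpha,\beta]\in D$. Hence $\exp(t\theta)\in U$ for all $t$, and the curve
$\exp(t\theta)(\omega)$ has tangent vector $[\alpha,\beta]$ at $t=0$.

It follows that the orbit map $U\to\omega+D$ has surjective differential at the identity, so the orbit
of $\omega$ is dense. Orbits of a unipotent group on an affine variety are
closed~\cite[Proposition 4.10]{Bo}. Thus $U$ is transitive on $\omega+D$ over $\overline\Q$. The
elements of $U$ that send $\omega$ to $\omega+\delta$ form a torsor under the stabilizer of $\omega$. A
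torsor under a unipotent group over $\Q$ has a rational point~\cite[III.2.1]{Se}, and any such point
can be taken for $g$.
\end{proof}

\begin{remark}
Stasheff~\cite{St} used changes of generators in a Lie model to study how far the lower skeleton and
the cohomology algebra determine a rational Poincar\'e complex. Proposition~\ref{prop:absorb} is a
statement of that kind, proved here directly and with the control in~(b) that will be needed later.
The correspondence in Proposition~\ref{prop:der} is modelled on the one between vector fields and
one-forms in Kontsevich's formal symplectic geometry~\cite{Ko}, and its integration is an algebraic
form of Moser's argument~\cite{Mo}.
\end{remark}

If instead $\langle\bar\alpha,\bar\beta\rangle=1$ then $\bar\theta_{\alpha,\beta}$ is a projection of
rank one, and the following applies.

\begin{lemma}
\label{lem:sphere}
Suppose that a minimal Lie algebra $K$ has a derivation $\theta$ of degree zero that commutes with $d$
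and whose linear part is a projection of rank one. Then $K\cong K'*(\Lie(x),0)$ for some minimal Lie
algebra $K'$.
\end{lemma}

\begin{proof}
The bracket length filtration shows that the eigenvalues of $\theta$ are nonnegative integers. The
generalized eigenspaces give a grading of $K$ by weight that is compatible with the bracket and
preserved by $d$. Choose generators that are homogeneous in degree and weight. One of them, $x$, has
weight one and the others have weight zero. The latter generate the weight zero part $K'$, which is
closed under $d$. A nonzero element of weight one involves $x$, so it has degree at least $|x|$.
Therefore $dx=0$.
\end{proof}

\section{Maps into free products}
\label{sec:free}

This section collects three facts about free products, none of which involves duality. The
\emph{components} of a morphism into a free product are its composites with the retractions onto the
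factors. A nonzero minimal Lie algebra is \emph{indecomposable} if it is not isomorphic to a free
product of two nonzero ones. By induction on $\dim V$, every minimal Lie algebra is a finite free
product of indecomposables.

\begin{lemma}
\label{lem:homology}
For minimal Lie algebras $K$ and $K'$ we have $H(K*K')\cong H(K)*H(K')$ and
$\Sph(K*K')=\Sph(K)\oplus\Sph(K')$.
\end{lemma}

\begin{proof}
As a complex, the enveloping algebra of $K*K'$ is the direct sum of the alternating tensor products of
the augmentation ideals of the enveloping algebras of $K$ and $K'$. The first assertion follows from
the K\"unneth formula, since homology commutes with taking enveloping
algebras~\cite[Theorem 21.7]{FHT}. The second follows by applying the two retractions to a cycle.
\end{proof}

The next lemma is a form of Fitting's lemma, which also underlies the decomposition theorems
in~\cite{DR,W1}.

\begin{lemma}
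\label{lem:fitting}
Let $K$ be indecomposable. Suppose that a morphism $K\to K*\cdots*K$ has components $f_1,\dots,f_k$
with $\bar f_1+\dots+\bar f_k=1$. Then each $\bar f_j$ is either invertible or nilpotent, and at least
one is invertible.
\end{lemma}

\begin{proof}
Let $f=f_j$. Folding the other factors together gives a morphism $h\colon K\to K*K$ whose components
have linear parts $\bar f$ and $1-\bar f$. As $K$ is finite-dimensional in each degree, it is the
direct sum of the subalgebra $A=\bigcap_t\operatorname{im}f^t$ and the ideal $J=\bigcup_t\ker f^t$.
Both are closed under $d$.

Write $V=V'\oplus V''$, where $\bar f$ is invertible on $V'$ and nilpotent on $V''$. Choose generators
of $K$ by lifting $V'$ to $A$ and $V''$ to $J$. Then $A=\Lie(V')$ and $J$ is the ideal generated
by~$V''$. Let $p\colon K\to A$ be the projection, and let $q\colon K\to B$ be the quotient by the ideal
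generated by $A$. The Lie algebras $A$ and $B$ are minimal. The linear part of
\[K\xrightarrow{\ h\ }K*K\xrightarrow{\ p*q\ }A*B\]
is $\bar f$ on $V'$ and $1-\bar f$ on $V''$, so this composite is an isomorphism. As $K$ is
indecomposable, $V'=0$ or $V''=0$. Finally, the traces of the $\bar f_j$ add up to $\dim V\neq0$, so
they are not all nilpotent.
\end{proof}

\begin{lemma}
\label{lem:small}
Suppose that a morphism $h\colon K\to A*B$ of minimal Lie algebras has components $f$ and $g$, where
$f$ is an isomorphism. Then:
\begin{itemize}
\item[(a)] the image of $\bar g$ lies in $\Sph(B)$;
\item[(b)] if $z\in K$ is a decomposable cycle then $g(z)$ is homologous to a sum of brackets of
cycles;
\item[(c)] if $g$ is also an isomorphism then $K$ has zero differential.
\end{itemize}
\end{lemma}

\begin{proof}
Both components of $(gf^{-1}*1)\circ h\colon K\to B*B$ equal $g$. So if $g$ models a map
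$\gamma\colon X\to Y$ of rational spaces, then $\Delta\circ\gamma\colon X\to Y\times Y$ lifts up to
homotopy to $Y\vee Y$. The homotopy pullback of $Y\vee Y\to Y\times Y$ along the diagonal is
$\Sigma\Omega Y$~\cite{Ga}. Thus $\gamma$ factors up to homotopy through $\Sigma\Omega Y$, which is
rationally a wedge of spheres~\cite[Theorem 24.5]{FHT}.

For a wedge of spheres the rational Hurewicz map is onto and its kernel is spanned by Whitehead
products. This gives~(a) and~(b). If $g$ is an isomorphism then~(a) shows that $B$ is generated by
cycles, which gives~(c).
\end{proof}

\section{Connected sum decompositions I: existence}
\label{sec:exist}

In this section a wedge decomposition of the punctured complex is promoted to a connected sum
decomposition. Spheres behave differently from the other wedge summands, for the following reason.

\begin{lemma}
\label{lem:radical}
Let $(L,\omega)$ be a Poincar\'e pair and let $K$ be an indecomposable free factor of $L$ that is not a
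sphere. Then $\Sph(K)\subseteq\Rad(L)$.
\end{lemma}

\begin{proof}
Otherwise there are homogeneous cycles $\alpha\in L$ and $\beta\in K$ with
$\langle\bar\alpha,\bar\beta\rangle=1$. Restrict $\theta_{\alpha,\beta}$ to $K$ and follow it by the
retraction onto $K$. The result is a derivation of $K$ that commutes with $d$, and its linear part
$v\mapsto\langle\bar\alpha,v\rangle\bar\beta$ is a projection of rank one. By Lemma~\ref{lem:sphere},
$K$ has a sphere as a free factor, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:split}
Let $(L,\omega)$ be a Poincar\'e pair. Write $L=K_0*K_1*\cdots*K_r$, where $K_0$ has zero differential
and $K_1,\dots,K_r$ are indecomposable and are not spheres. Then there are cycles $\omega_i\in K_i$
such that each $(K_i,\omega_i)$ is a Poincar\'e pair and $(L,\omega)$ is equivalent to
\begin{equation}
\label{eq:split}
(K_0,\omega_0)\cs(K_1,\omega_1)\cs\cdots\cs(K_r,\omega_r).
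\end{equation}
Further, $(K_0,\omega_0)$ is equivalent to $(K_0,\omega_0^{[2]})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:homology} we have $\omega\sim\omega_0+\dots+\omega_r+\delta$, where $\omega_i$ is a
cycle in $K_i$ and $\delta$ is a sum of iterated brackets of cycles from the $K_i$, each involving at
least two different factors. Among these, a bracket of length two has an entry from some $K_i$ with
$i\geq1$, and the linear part of this entry is in $\Rad$ by Lemma~\ref{lem:radical}. A longer bracket
has the form $[\alpha,\beta]$ for cycles $\alpha$ and $\beta$ with $\bar\alpha=0$. So $\delta\in D$,
and Proposition~\ref{prop:absorb} gives an automorphism $g$ with
\[g(\omega)=\omega-\delta\sim\omega_0+\dots+\omega_r.\]
The quadratic part of the right side is therefore nondegenerate. It is the direct sum of the tensors
$\omega_i^{[2]}$, so each of these is nondegenerate.

Every element of $K_0$ is a cycle, so $\omega_0-\omega_0^{[2]}$ is a sum of brackets $[\alpha,\beta]$
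of cycles with $\bar\alpha=0$. Applying Proposition~\ref{prop:absorb} to $(K_0,\omega_0)$ proves the
last assertion.
\end{proof}

A pair as in~(\ref{eq:split}) is said to be in \emph{split form}. For such a pair $V$ is the orthogonal
sum of the spaces $V_i=K_i/[K_i,K_i]$. Put $\Sph_i=\Sph(K_i)$. For $i\geq1$, Lemma~\ref{lem:radical}
applied to $(K_i,\omega_i)$ gives $\Sph_i=\Rad(K_i)$. Therefore
\begin{equation}
\label{eq:SR}
\Sph=V_0\oplus\Sph_1\oplus\dots\oplus\Sph_r,\qquad\Rad=\Sph_1\oplus\dots\oplus\Sph_r,
\end{equation}
and $V_0$ is isometric to $\Sph/\Rad$.

\begin{definition}
A rational Poincar\'e complex $M$ is \emph{quadratic} if its Lie algebra $L$ has zero differential,
that is, if the punctured complex is rationally a wedge of spheres. It is \emph{prime} if
$M\not\simeq S^n$ and, whenever $M\simeq M_1\cs M_2$, one of $M_1$ and $M_2$ is equivalent to $S^n$.
\end{definition}

\begin{remark}
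\label{rem:quadratic}
By Proposition~\ref{prop:split}, a quadratic complex is determined by its intersection form. It is a
connected sum of products $S^k\times S^{n-k}$ and, when $4$ divides $n$, of an $(n/2-1)$-connected
complex given by a nondegenerate symmetric form over $\Q$. The same proposition shows that $M$ is prime
and not quadratic if and only if $L$ is indecomposable and is not a sphere.
\end{remark}

\section{Connected sum decompositions II: uniqueness}
\label{sec:unique}

We now compare two split forms. Isomorphisms of any nonzero degree are allowed, as these will be needed
in Section~\ref{sec:CL}.

\begin{proposition}
\label{prop:match}
Let $(L,\omega)$ and $(L',\omega')$ be in split form, with factors $K_0,\dots,K_r$ and
$K'_0,\dots,K'_s$. Let $\varphi\colon L\to L'$ be an isomorphism of degree $\lambda\neq0$, and let
$\varphi_{ji}\colon K_i\to K'_j$ be the components of its restriction to $K_i$. Then $r=s$ and there is
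a permutation $\sigma$ of $\{1,\dots,r\}$ such that, for $j=\sigma(i)$:
\begin{itemize}
\item[(a)] $\bar\varphi$ sends $V_i$ into $V'_j+\Sph(L')$;
\item[(b)] $\varphi_{ji}=g_i\chi_i$, where $\chi_i\colon(K_i,\omega_i)\to(K'_j,\omega'_j)$ is an
isomorphism of degree $\lambda$ and $g_i$ is an automorphism of $K'_j$ that satisfies
Proposition~\ref{prop:absorb}(b).
\end{itemize}
\end{proposition}

\begin{proof}
For the moment break $K_0$ and $K'_0$ into spheres, and let $a$ and $b$ index all the indecomposable
factors of $L$ and $L'$. Write $\varphi_{ba}\colon K_a\to K'_b$ and $\psi_{ab}\colon K'_b\to K_a$ for
the components of $\varphi$ and of $\psi=\varphi^{-1}$. Fix $a$. Following $\varphi|_{K_a}$ by the free
product of the $\psi_{ab}$ gives a morphism $K_a\to K_a*\cdots*K_a$ with components
$\psi_{ab}\varphi_{ba}$. Their linear parts add up to the identity, so Lemma~\ref{lem:fitting} applies.
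It applies equally, for fixed $b$, to the morphisms $\varphi_{ba}\psi_{ab}$.

Let $1\leq i\leq r$. By that lemma, $\psi_{ib}\varphi_{bi}$ is an isomorphism for some $b$. Then
$\bar\varphi_{bi}\bar\psi_{ib}$ is not nilpotent, so it is invertible as well. Hence $\varphi_{bi}$ and
$\psi_{ib}$ are both isomorphisms, and in particular $K'_b$ is not a sphere. Lemma~\ref{lem:small} now
applies to every other component $\varphi_{b'i}$. Part~(c) of it shows that none of these is an
isomorphism. So $b$ is unique, and we put $\sigma(i)=b$. The same construction for $\psi$ sends $b$
back to $i$, and by symmetry $\sigma$ is a bijection. Assertion~(a) follows from
Lemma~\ref{lem:small}(a).

For~(b), apply the retraction onto $K'_j$ to the relation $\lambda\omega'\sim\varphi(\omega)$. This
gives
\[\lambda\omega'_j\sim\varphi_{ji}(\omega_i)+\varphi_{j0}(\omega_0)
+\sum_{k\neq0,i}\varphi_{jk}(\omega_k).\]
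The cycle $\omega_0$ is a sum of brackets of cycles, and hence so is its image. Each $\omega_k$ in the
last sum is decomposable and $j\neq\sigma(k)$, so Lemma~\ref{lem:small}(b) applies to it. Thus
$\lambda\omega'_j\sim\varphi_{ji}(\omega_i)+\delta$, where $\delta$ is a sum of brackets of cycles
in~$K'_j$. Since $\Sph(K'_j)=\Rad(K'_j)$, Proposition~\ref{prop:absorb} for the pair
$(K'_j,\lambda\omega'_j)$ gives an automorphism $g_i$ with
$g_i(\lambda\omega'_j)=\lambda\omega'_j-\delta$. Then $\chi_i=g_i^{-1}\varphi_{ji}$ has
degree~$\lambda$.
\end{proof}

\begin{theorem}
\label{thm:KM}
Let $M$ be a rational Poincar\'e complex of dimension $n$. Then:
\begin{itemize}
\item[(a)] $M\simeq Q\cs P_1\cs\cdots\cs P_r$, where $Q$ is quadratic and each $P_i$ is prime and not
quadratic;
\item[(b)] if $M\simeq Q'\cs P'_1\cs\cdots\cs P'_s$ is another such decomposition, then $Q\simeq Q'$,
$r=s$ and, after reordering, $P_i\simeq P'_i$ for all $i$;
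\item[(c)] the intersection form of $Q$ is that of $M$, restricted to the spherical classes of degrees
$2,\dots,n-2$ and taken modulo its radical.
\end{itemize}
\end{theorem}

\begin{proof}
Part~(a) follows from Proposition~\ref{prop:split} and Remark~\ref{rem:quadratic}. By the same remark,
every decomposition as in~(a) corresponds to a split form. So~(c) follows from~(\ref{eq:sim})
and~(\ref{eq:SR}). Since a quadratic complex is determined by its form, (c) gives $Q\simeq Q'$. The
rest of~(b) is Proposition~\ref{prop:match} with $\lambda=1$.
\end{proof}

\begin{corollary}
\label{cor:cancel}
If $M$, $N$ and $P$ are rational Poincar\'e complexes with $M\cs P\simeq N\cs P$, then $M\simeq N$.
\end{corollary}

\begin{proof}
Decompose the three complexes as in Theorem~\ref{thm:KM}. By uniqueness, each non-quadratic prime
occurs equally often in $M$ and $N$, and the quadratic summands satisfy
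$Q_M\cs Q_P\simeq Q_N\cs Q_P$. So $Q_M$ and $Q_N$ have the same Betti numbers. These determine the
intersection form, apart from its symmetric middle-dimensional part when $4$ divides $n$. To that part
we apply Witt's cancellation theorem.
\end{proof}

\begin{example}
There is a well known orientation preserving diffeomorphism
\[\CP^2\cs\overline{\CP}{}^2\cs\CP^2\cong(S^2\times S^2)\cs\CP^2.\]
The manifolds $\CP^2\cs\overline{\CP}{}^2$ and $S^2\times S^2$ are rationally equivalent but not
homotopy equivalent, so Corollary~\ref{cor:cancel} does not hold integrally. The summand $Q$ in
Theorem~\ref{thm:KM} cannot be split uniquely into primes, because the rational forms $x^2+y^2$ and
$2x^2+2y^2$ are isometric while $x^2$ and $2x^2$ are not. By contrast, for $k\geq3$ the punctured
$\CP^k$ is $\CP^{k-1}$, which is rationally neither a sphere nor a nontrivial wedge. So $\CP^k$ is a
non-quadratic prime, and it has a well defined multiplicity in every rational Poincar\'e complex of
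dimension~$2k$.
\end{example}

\begin{example}
Let $2\leq k<n/2$. By Theorem~\ref{thm:KM}(c), the largest number of copies of $S^k\times S^{n-k}$ that
can be split off $M$ rationally is the rank of the intersection pairing between $\pi_k(M)\otimes\Q$ and
$\pi_{n-k}(M)\otimes\Q$.
\end{example}

\section{Weights and genuine self-maps}
\label{sec:weights}

To apply these results to flexibility we need to know when a rational self-map of large degree forces
a genuine one to exist. This section gives a criterion.

\begin{definition}
A \emph{weighting} of a Poincar\'e pair $(L,\omega)$ is a decomposition $L=\bigoplus_{j\geq0}L^{(j)}$
into subcomplexes with $[L^{(i)},L^{(j)}]\subseteq L^{(i+j)}$, together with an integer $w>0$ such that
$\omega$ is homologous to a cycle in $L^{(w)}$.
\end{definition}

Note that the weight zero part may be nonzero. Every quadratic pair has a weighting with $w=2$, since
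$(K_0,\omega_0^{[2]})$ is weighted by bracket length. If two pairs have weightings then, after
multiplying the weights by positive integers, they have the same $w$. So their connected sum has a
weighting.

\begin{lemma}
\label{lem:weights}
Suppose that $(L,\omega)$ has an automorphism $\varphi$ of degree $\lambda\in\Z$, where $|\lambda|>1$,
and that the eigenvalues of $\bar\varphi$ are algebraic integers. Then $(L,\omega)$ has a weighting.
\end{lemma}

\begin{proof}
Let $F$ be a Galois number field containing the eigenvalues of $\bar\varphi$, and let $p$ be a prime
dividing $\lambda$. For $\mu\in F^\times$ let $\nu(\mu)$ be the $p$-adic valuation of the norm
of~$\mu$. Then $\nu$ is a Galois invariant homomorphism to $\Z$. It is nonnegative on algebraic
integers, and $\nu(\lambda)>0$.

The eigenvalues of $\varphi$ on $L$ are products of eigenvalues of $\bar\varphi$. The sum of the
generalized eigenspaces in $L\otimes F$ for which $\nu(\mu)=j$ is Galois invariant, so it equals
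$L^{(j)}\otimes F$ for a subspace $L^{(j)}$ of $L$. These subspaces are compatible with $d$ and with
the bracket, and they vanish for $j<0$. As $\varphi(\omega)\sim\lambda\omega$, the homology class of
$\omega$ has weight $\nu(\lambda)$.
\end{proof}

\begin{theorem}
\label{thm:flex}
A manifold $M$ of dimension $n\geq4$ is flexible if and only if its Poincar\'e pair has a weighting.
In particular, flexibility depends only on the rational homotopy type.
\end{theorem}

\begin{proof}
A self-map of nonzero degree is injective in rational cohomology by Poincar\'e duality, so it is a
rational equivalence. Its eigenvalues in homology are algebraic integers. So if $M$ is flexible then
Lemma~\ref{lem:weights} gives a weighting.

Conversely, suppose that a weighting is given. We may assume that $\omega\in L^{(w)}$. Giving $e$
weight $w$, we obtain a grading by nonnegative weights on the minimal model $\mathcal L$ of $M$. We
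will transfer it to a simplicial group.

The manifold $M$ is homotopy equivalent to a finite $n$-dimensional complex with one vertex and no
$1$-cells. By Kan~\cite{Ka} it is therefore the classifying space of a free simplicial group $G$ with
finitely many nondegenerate generators, all in degrees $1,\dots,n-1$. There is a natural isomorphism
$\pi_{k-1}(G^{\ab})\cong\widetilde H_k(M;\Z)$. Let $\gamma_c$ denote the terms of the lower central
series. By Curtis's theorem~\cite{Cu} the connectivity of $\gamma_cG$ tends to infinity with $c$. Fix
$c\geq2$ such that $\gamma_cG$ is $n$-connected, and put $\Gamma=G/\gamma_cG$. In each degree $\Gamma$
is a finitely generated torsion-free nilpotent group.

Let $\mathfrak g$ be the degreewise Mal'cev Lie algebra of $G$. In each degree it is a completed free
Lie algebra, and $\mathfrak g/\gamma_c\mathfrak g$ is the Mal'cev Lie algebra of $\Gamma$. Write $\Nor$
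for the normalized chain functor. Then $\Nor\mathfrak g$ is Quillen's Lie model of $M$~\cite{Q}, so
there is a quasi-isomorphism $\mathcal L\to\Nor\mathfrak g$.

The induced map $\mathcal L^{\ab}\to\Nor\mathfrak g^{\ab}$ is also a quasi-isomorphism. Indeed, the
successive lower central quotients on the two sides are, up to natural quasi-isomorphism, the Lie
powers of these two complexes~\cite[Part I, \S4]{Q}, and their connectivity tends to infinity. If the
cone of the map of abelianizations first had homology in degree $k$, then the cones for the higher Lie
powers would have homology only above degree $k$. The cone of $\mathcal L\to\Nor\mathfrak g$ would then
not be acyclic.

As $\mathcal L^{\ab}$ has zero differential, it follows that
$\Nor\mathfrak g^{\ab}=\mathcal L^{\ab}\oplus A$ for an acyclic complex $A$. Since $A$ is acyclic, its
inclusion lifts to a chain map $A\to\Nor\mathfrak g$. We obtain a morphism
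\[\mathcal L'=\mathcal L*\Lie(A)\longrightarrow\Nor\mathfrak g\]
that is an isomorphism on abelianizations. Give $A$ weight zero, and let $\rho_t$ be the endomorphism
of $\mathcal L'$ that multiplies weight $j$ by $t^j$.

On Lie algebras $\Nor$ has a left adjoint $\Nor^*$~\cite[Part I, \S4]{Q}. It preserves pushouts, and
it takes the free Lie algebra on a complex $C$ to the free simplicial Lie algebra on $\Nor^{-1}C$.
Hence $\mathfrak h=\Nor^*\mathcal L'$ is free in each degree, it is generated by the image of
$\Nor^{-1}\mathcal L'$, and its abelianization is $\Nor^{-1}(\mathcal L'^{\ab})$. The adjoint map
$\mathfrak h\to\mathfrak g$ is an isomorphism on abelianizations, so by freeness
\[\mathfrak h/\gamma_c\mathfrak h\cong\mathfrak g/\gamma_c\mathfrak g.\]
Thus $\rho_t$ acts on $\mathfrak g/\gamma_c\mathfrak g$, and so on the Mal'cev completion $\Gamma_\Q$.
Because the weights are nonnegative, in each simplicial degree the matrix of $\rho_t$ is polynomial
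in~$t$.

In each degree choose Mal'cev coordinates on $\Gamma_\Q$. These are polynomial coordinates in which
$\Gamma$ is the set of integer points. If $x\in\Gamma$ is one of the finitely many nondegenerate
generators, then the coordinates of $\rho_t(x)$ are polynomials in $t$ with rational coefficients, and
they take integer values at $t=1$. So there is an integer $b>0$ such that all of them take integer
values whenever $t\equiv1\pmod b$. Fix such an integer $t>1$. As $\Gamma$ is generated by these
elements and their degeneracies, $\rho_t$ restricts to an endomorphism of $\Gamma$.

Finally, $G\to\Gamma$ is a fibration with $n$-connected fibre and $G$ is free on generators of degree
less than $n$. So the composite $G\to\Gamma\xrightarrow{\rho_t}\Gamma$ lifts to an endomorphism of $G$,
which induces a self-map of $M$. The endomorphism acts on $G^{\ab}=\Gamma^{\ab}$ as $\rho_t$, and
$\pi_{n-1}(G^{\ab})\otimes\Q$ is spanned by $e$. Hence the self-map has degree $t^w>1$.
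\end{proof}

\begin{remark}
When all weights are positive, genuine self-maps realizing them were constructed by Body, Mimura, Shiga
and Sullivan~\cite{BMSS} and by Manin~\cite{Ma}; see also~\cite{Am}. In~\cite{Ma} the parameter $t$ is
taken to be highly divisible. Taking $t$ congruent to $1$ is what accommodates weight zero, and this is
needed for a criterion that is necessary as well as sufficient. The use of nilpotent simplicial groups
to compare rational and integral self-maps follows Wilkerson~\cite{W2}.
\end{remark}

\section{Self-maps of connected sums and products}
\label{sec:CL}

We can now answer the question of Crowley and L\"oh. Manifolds of dimension two or three are homotopy
spheres and so are flexible. We may therefore assume throughout that dimensions are at least four.

\begin{theorem}
\label{thm:sum}
Let $M$ and $N$ be closed oriented simply-connected $n$-manifolds. Then $M\cs N$ is flexible if and
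only if both $M$ and $N$ are flexible.
\end{theorem}

\begin{proof}
If $M$ and $N$ are flexible then their pairs have weightings by Theorem~\ref{thm:flex}. Hence so does
the connected sum of the pairs, and $M\cs N$ is flexible.

Conversely, suppose that $M\cs N$ has a self-map of degree $\lambda$ with $|\lambda|>1$. Put the pairs
of $M$ and $N$ in split form. Their connected sum $(L,\omega)$ is then in split form, and each
$(K_i,\omega_i)$ with $i\geq1$ is a summand of $M$ or of $N$. The self-map gives an automorphism
$\varphi$ of $(L,\omega)$ of degree $\lambda$, and the eigenvalues of $\bar\varphi$ are algebraic
integers. By Proposition~\ref{prop:match}(a), $\bar\varphi$ permutes the summands of
\[V/\Sph=V_1/\Sph_1\oplus\dots\oplus V_r/\Sph_r\]
according to $\sigma$. These summands are nonzero, since each $K_i$ has a nonzero differential. So,
replacing the self-map by an iterate, we may assume that $\sigma$ is the identity. Write
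$\varphi_{ii}=g_i\chi_i$ as in Proposition~\ref{prop:match}(b).

We claim that every eigenvalue of $\bar\chi_i$ is an eigenvalue of $\bar\varphi$. Both $\bar\chi_i$ and
$\bar g_i$ preserve the flag $\Sph_i\subseteq\Sph_i^\perp\subseteq V_i$, where the complement is taken
in $V_i$, and $\bar g_i$ is the identity on its successive quotients. So on $V_i/\Sph_i$ the map
$\bar\chi_i$ has the same eigenvalues as $\bar\varphi_{ii}$, and these are eigenvalues of $\bar\varphi$
on $V/\Sph$. The remaining piece $\Sph_i$ is dual to $V_i/\Sph_i^\perp$. By~(\ref{eq:sim}), the
eigenvalues of $\bar\chi_i$ on $\Sph_i$ have the form $\lambda/\mu$, where $\mu$ is one of the
eigenvalues just considered. But~(\ref{eq:sim}) also shows that the set of eigenvalues of $\bar\varphi$
is closed under $\mu\mapsto\lambda/\mu$. This proves the claim.

By Lemma~\ref{lem:weights}, each $(K_i,\omega_i)$ with $i\geq1$ has a weighting. The quadratic summands
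of $M$ and $N$ have weightings too. So the pairs of $M$ and $N$ have weightings, and both manifolds are
flexible by Theorem~\ref{thm:flex}.
\end{proof}

\begin{example}
Let $M$ be any of the inflexible $n$-manifolds in~\cite{Am,CV,CL}. Then $M\cs N$ is inflexible for
every simply-connected $n$-manifold $N$. In~\cite{CL} this conclusion needed
$\pi_{n-1}(M)\otimes\Q=0$ and a finiteness condition on the rational maps from $N$ to $M$.
Theorem~\ref{thm:sum} removes both hypotheses.
\end{example}

For products there is no attaching map to control, and it is enough to dualize the first half of the
proof of Proposition~\ref{prop:match}.

\begin{theorem}
\label{thm:product}
Let $M$ and $N$ be closed oriented simply-connected manifolds of positive dimension. Then $M\times N$
is flexible if and only if at least one of $M$ and $N$ is flexible.
\end{theorem}

\begin{proof}
A flexible factor clearly makes the product flexible. Conversely, let $f$ be a self-map of $M\times N$
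with $|\deg f|>1$. Since the rational cohomology is finite-dimensional, $M_\Q$ and $N_\Q$ are finite
products of noncontractible rational spaces that admit no further product decomposition. Let
$X_1,\dots,X_r$ be all of these factors. If a factor of $M_\Q$, say, is a rational sphere, then the map
of degree two on that factor satisfies the hypotheses of Lemma~\ref{lem:weights}, and $M$ is flexible
by Theorem~\ref{thm:flex}. So assume that no $X_i$ is a rational sphere.

Let $\varphi$ be the rationalization of $f$ and let $\psi$ be a homotopy inverse. Write $\varphi_{ji}$
and $\psi_{ji}$ for their components $X_i\to X_j$. The proof of Lemma~\ref{lem:fitting} is valid for
minimal Sullivan algebras of finite type. Tensor products replace free products, nilpotence is
understood degreewise, and traces are taken in the lowest degree containing a generator. So if a map
$X_i\times\dots\times X_i\to X_i$ has restrictions to the factors that add up to the identity on
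homotopy groups, then each restriction is an equivalence or is nilpotent on every homotopy group, and
at least one is an equivalence. Apply this to the composite
\[X_i\times\dots\times X_i\xrightarrow{\ \prod_j\varphi_{ji}\ }\prod_jX_j
\xrightarrow{\ \psi\ }\prod_jX_j\longrightarrow X_i\]
and to its analogue with $\varphi$ and $\psi$ exchanged. As in Proposition~\ref{prop:match}, we find
that every row and every column of the matrix $(\varphi_{ji})$ contains an equivalence.

Let $J_i\subseteq\pi_*(X_i)$ be the kernel of the Hurewicz map. Suppose that $\varphi_{ji}$ is an
equivalence and that $k\neq i$. The adjoint of the map $X_i\times X_k\to X_j$ given by $\varphi$ shows
that $\varphi_{jk}$ factors through the evaluation map $\operatorname{aut}_1(X_j)\to X_j$. Here
$\operatorname{aut}_1(X_j)$ is the identity component of the space of self-equivalences. The rational
Hurewicz map of this $H$-space is injective, so $\varphi_{jk}$ annihilates $J_k$.

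The image of $\varphi_{jk}$ on homotopy groups also lies in $J_j$, by the following argument of
Oprea~\cite{Op}. A class $\alpha\in\pi_l(X_j)$ in the image extends to a map $S^l\times X_j\to X_j$
that restricts to the identity on $X_j$. Suppose that $u\in H^l(X_j)$ takes the value $1$ on $\alpha$.
The extension gives a derivation of $H^*(X_j)$ that sends $u$ to $1$. As $u$ is nilpotent, $l$ must be
odd. If $E$ is the homotopy fibre of $u\colon X_j\to K(\Q,l)$, then $S^l\times E\to X_j$ is a rational
equivalence. So $X_j$ is a rational sphere, contrary to assumption.

In particular $\varphi_{jk}$ is not an equivalence, so the equivalences among the $\varphi_{ji}$ define
a permutation. The map $\varphi$ permutes the summands of $\bigoplus_iJ_i$, and the nonzero summands of
$\bigoplus_i\pi_*(X_i)/J_i$, accordingly. Replace $f$ by an iterate for which the permutation is
trivial. Then $\varphi$ and $\prod_i\varphi_{ii}$ have the same eigenvalues on homotopy groups. These
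are algebraic integers, because the homotopy groups of $M\times N$ are finitely generated.

For a self-equivalence of a simply-connected rational space of finite type, the Sullivan model shows
that each eigenvalue on homology is a product of eigenvalues on homotopy groups, and the Lie model
shows the converse. Since $\deg f$ is not a unit, some $\varphi_{ii}$ has an eigenvalue on homotopy
groups that is not a unit. Say $X_i$ is a factor of $M_\Q$, and let $\chi$ be the product of the
$\varphi_{kk}$ over the factors of $M_\Q$. The eigenvalues of $\chi$ on homology are algebraic
integers, so $\deg\chi\in\Z$. If $\deg\chi=\pm1$ then by~(\ref{eq:sim}) they would all be units, and so
would those on homotopy groups. Hence $|\deg\chi|>1$, and $M$ is flexible by Lemma~\ref{lem:weights}
and Theorem~\ref{thm:flex}.
\end{proof}

\begin{thebibliography}{BMSS}

\bibitem[Am]{Am} M. Amann, \emph{Degrees of self-maps of simply connected manifolds}, Int. Math. Res.
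Not. (2015), 8545--8589.

\bibitem[AL]{AL} M. Arkowitz and G. Lupton, \emph{Rational obstruction theory and rational homotopy
sets}, Math. Z. \textbf{235} (2000), 525--539.

\bibitem[BMSS]{BMSS} R. Body, M. Mimura, H. Shiga and D. Sullivan, \emph{$p$-universal spaces and
rational homotopy types}, Comment. Math. Helv. \textbf{73} (1998), 427--442.

\bibitem[B+]{B+} I. Bokor, D. Crowley, S. Friedl, F. Hebestreit, D. Kasprowski, M. Land and
J. Nicholson, \emph{Connected sum decompositions of high-dimensional manifolds}, 2019--20 MATRIX
Annals, Springer, 2021, 5--30.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. \textbf{126},
Springer, 1991.

\bibitem[CV]{CV} C. Costoya and A. Viruel, \emph{Every finite group is the group of self-homotopy
equivalences of an elliptic space}, Acta Math. \textbf{213} (2014), 49--62.

\bibitem[CL]{CL} D. Crowley and C. L\"oh, \emph{Functorial seminorms on singular homology and
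(in)flexible manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), 1453--1499.

\bibitem[Cu]{Cu} E. B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math.
\textbf{82} (1965), 386--413.

\bibitem[DR]{DR} R. Douglas and L. Renner, \emph{Uniqueness of product and coproduct decompositions in
rational homotopy theory}, Trans. Amer. Math. Soc. \textbf{264} (1981), 165--180.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad.
Texts in Math. \textbf{205}, Springer, 2001.

\bibitem[Ga]{Ga} T. Ganea, \emph{Cogroups and suspensions}, Invent. Math. \textbf{9} (1970), 185--197.

\bibitem[Ka]{Ka} D. M. Kan, \emph{A relation between CW-complexes and free c.s.s. groups}, Amer. J.
Math. \textbf{81} (1959), 512--528.

\bibitem[Kn]{Kn} H. Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten},
Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

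\bibitem[Ko]{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand
Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem[Ma]{Ma} F. Manin, \emph{Positive weights and self-maps}, Proc. Amer. Math. Soc. \textbf{150}
(2022), 4557--4566.

\bibitem[Mi]{Mi} J. Milnor, \emph{A unique decomposition theorem for $3$-manifolds}, Amer. J. Math.
\textbf{84} (1962), 1--7.

\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc.
\textbf{120} (1965), 286--294.

\bibitem[Op]{Op} J. Oprea, \emph{Decomposition theorems in rational homotopy theory}, Proc. Amer. Math.
Soc. \textbf{96} (1986), 505--512.

\bibitem[Q]{Q} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969), 205--295.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SS]{SS} L. Smith and R. E. Stong, \emph{Poincar\'e duality algebras mod two}, Adv. Math.
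\textbf{225} (2010), 1929--1985.

\bibitem[St]{St} J. Stasheff, \emph{Rational Poincar\'e duality spaces}, Illinois J. Math. \textbf{27}
(1983), 104--109.

\bibitem[W1]{W1} C. Wilkerson, \emph{Genus and cancellation}, Topology \textbf{14} (1975), 29--36.

\bibitem[W2]{W2} C. Wilkerson, \emph{Applications of minimal simplicial groups}, Topology \textbf{15}
(1976), 111--130.

\end{thebibliography}

\end{document}
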